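# The Rate Region of In-Network Aggregation in Multihop Networks with Correlated Gaussian Sources at Low Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract**—The nodes of a multihop sensor network can combine the messages they receive with their own measurements before transmitting. For lossy computation, the best way to do so has remained open even for the sum of two correlated Gaussian sources over two hops, where the bounds of Cuff, Su and El Gamal are up to one bit apart. On trees, the bounds of Yang, Grover and Kar require independent sources and meet only as the distortion vanishes.

This paper studies an arbitrary tree network whose sources form a Gauss–Markov field on the tree, with correlations of either sign. The sink estimates a weighted sum of all the measurements, and the relays may use any block code. The entire rate region is determined, in closed form, for every distortion below a positive threshold that does not depend on the size or depth of the network. The optimal scheme quantizes a partial sum at each node and bins it against the measurement of the next node. For independent sources, half of the smallest relay variance is shown to be a valid threshold, and this value cannot be improved by more than a factor of two.

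## I. Introduction

A sensor network that monitors a structure or a region is often asked only for an aggregate of its readings, such as a spatial average. When the nodes live on harvested energy, each link can sustain a limited long-run rate. The basic design question is then how accurate the aggregate can be at those rates.

Tapparello, Simeone and Rossi [1] optimize compression and transmission in an energy-harvesting multihop network with correlated sources. Their guarantees are relative to a fixed architecture, in which data are compressed once, where they are measured, and then routed. A relay, however, holds a measurement correlated with the data it receives. It can use this measurement for decoding, and it can merge everything it knows into one new description. The limits of the network are set by the best of all such operations.

The obstacle to finding these limits is that a relay's input is partly designed by the nodes upstream. They could choose their codebooks so that the relay's partial sum has a special structure and is cheap to describe. A converse must show that this never pays.

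### A. Contributions

We prove that it never pays at low distortion, for any tree and any nondegenerate Gauss–Markov field on that tree. The minimum distortion is given by the product formula (4), and the lower bound holds at every block length. We thereby obtain the whole rate region and the minimum energy needed for a target distortion.

With two nodes, this closes the gap in [2] at low distortion for every correlation coefficient in $(-1,1)$. For independent sources, it replaces the asymptotic characterization in [3] by an exact one, for codes whose messages flow toward the sink.

### B. Prior Work

We begin with work in which relays only route. Online control of energy-harvesting networks is studied in [4], and [1] adds distributed compression through the high-resolution region of [5]. Exact Gaussian regions are known for several one-hop problems, including two encoders [6] and helpers with a tree structure [7].

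We next turn to relays that process. Cuff, Su and El Gamal [2] introduced the two-hop cascade and proposed two schemes for the Gaussian sum, *forward* and *recompress*. They showed that recompression is within one bit of the optimal sum rate when the relay's source has the larger variance. Cut-set bounds for network averaging are given in [8]. Yang, Grover and Kar [3] showed that, for independent sources on a tree, the incremental distortions of the links add up. They obtained sum-rate bounds that differ by $O(\sqrt D)$ at distortion $D$.

Finally, we credit the tools used here. The additive decomposition of the distortion is from [3], which also uses a Gaussian smoothing inequality [9, Lemma 3.4.2]. Talagrand's inequality [10] and its refinements have been used for channel converses in [11], [12]. Auxiliary Gaussian variables that create conditional independence go back to [13] and are central in [6]. What is new is a bound in which the rate saved at a relay is *linear* in the inefficiency of the links upstream, together with a randomized surrogate for the relay's estimate that makes this bound valid for correlated sources.

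### C. Paper organization

Section II gives the model. Section III states the lower bound, Section IV describes the scheme, and Section V combines the two. Section VI gives an explicit threshold for independent sources, and Section VII concludes. The longer proofs are in the appendices.

## II. System model

The sensors $\mathcal N=\{1,\dots,N\}$ and the sink $0$ form a tree rooted at the sink. Sensor $v$ has parent $p(v)$ and a set of children $\mathcal C_v$. We write $\mathcal T_v$ for the set consisting of $v$ and its descendants, and $\mathcal P_v$ for the sensors on the path from $v$ to the sink, including $v$. Logarithms are natural.

### A. Source Model

The measurements are i.i.d. over time and satisfy

$$X_v=\beta_vX_{p(v)}+N_v,\qquad N_v\sim\mathsf N(0,\sigma_v^2),\quad \sigma_v>0. \tag{1}$$

The innovations $N_v$ are independent of each other and of $X_0$. The sink observes $X_0$, which is centered Gaussian and may be identically zero. The coefficients $\beta_v$ are arbitrary real numbers.

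The sink estimates $S=\sum_{v\in\mathcal N}X_v$. Any weighted sum with nonzero weights reduces to this case by rescaling the sources. Let $S_v=\sum_{j\in\mathcal T_v}X_j$. Then $\mathbb E[S_v|X_v]=A_vX_v$, where

$$A_v=1+\sum_{c\in\mathcal C_v}\beta_cA_c. \tag{2}$$

### B. Transmission Model

The link from $v$ to $p(v)$ is noiseless and carries $R_v$ nats per source sample. In an energy-harvesting network, $R_v$ is the long-run rate that node $v$ can afford.

In a code of length $n$, sensor $v$ sends a message $M_v$ that takes at most $e^{nR_v}$ values. The message is an arbitrary function of its $n$ samples and of $(M_c)_{c\in\mathcal C_v}$. The sink forms $\hat S$ from its samples and the messages it receives. We use the same letter for a variable and for its block of $n$ samples, and write $\|V\|^2=\frac1n\mathbb E|V|^2$.

### C. Optimization Problem

Let $D^*(\mathbf R)$ be the infimum of $\|S-\hat S\|^2$ over all block lengths and all codes with rates $\mathbf R=(R_v)$. The rate region at distortion $D$ is $\{\mathbf R: D^*(\mathbf R)\le D\}$.

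Starting from the leaves, define

$$\varepsilon_v=e^{-2R_v},\qquad s_v=A_v^2\sigma_v^2+\sum_{c\in\mathcal C_v}(s_c-d_c),\qquad d_v=\varepsilon_vs_v. \tag{3}$$

Unrolling this recursion gives

$$D(\mathbf R):=\sum_{v\in\mathcal N}d_v=\sum_{v\in\mathcal N}A_v^2\sigma_v^2\Big[1-\prod_{u\in\mathcal P_v}\big(1-e^{-2R_u}\big)\Big]. \tag{4}$$

We will also use the weights $\pi_v=\prod_{u\in\mathcal P_v\setminus\{v\}}(1-\varepsilon_u)$.

## III. Lower bound

Suppose that each sensor has at most $b$ children, that $\sigma_{\min}\le\sigma_v\le\sigma_{\max}$, and that $|\beta_v|\le\beta_{\max}$.

**Theorem III.1.** *There is a constant $D_0>0$, depending only on $(b,\sigma_{\min},\sigma_{\max},\beta_{\max})$, with the following property. If*

$$\sum_{u\in\mathcal P_v}d_u\le D_0\qquad\text{for all }v\in\mathcal N, \tag{5}$$

*then every code with rates $\mathbf R$, of any length, satisfies $\|S-\hat S\|^2\ge D(\mathbf R)$.*

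*Proof:* See Appendix A. ∎

The proof compares two relative entropies at each node. The first, $K_v$, measures how far the node's partial sum is from Gaussian, and bounds the rate that the node can save. The second, $\Delta_v$, measures how far its quantization error is from Gaussian, and is rate that the node wastes. The relay's own measurement smooths its partial sum, so a saving at one node requires a much larger waste upstream.

With correlated sources, the relay's estimate depends on its own measurement through an unknown nonlinear decoder, and this could undo the smoothing. We therefore replace the estimate by an unbiased surrogate that is affine in that measurement.

## IV. Proposed Policy

Assume that all rates are positive, so that $0<d_v<s_v$. The policy imitates the following scalar Gaussian system, which we call the *reference system* and whose law we denote by $Q$:

$$Z_v=X_v+\sum_{c\in\mathcal C_v}W_c,\qquad U_v=Z_v+V_v,\qquad W_v=\mathbb E[Z_v|U_v,X_{p(v)}]. \tag{6}$$

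The noises $V_v$ are independent and Gaussian, with variances $(1/d_v-1/s_v)^{-1}$.

By induction from the leaves, $Z_v=A_vX_v+\xi_v$, where $\xi_v$ has variance $s_v-A_v^2\sigma_v^2$ and depends only on the noises $N_j,V_j$ of strict descendants of $v$. Hence

$$\mathrm{Var}(Z_v|X_{p(v)})=s_v,\qquad \mathrm{Var}(Z_v-W_v)=d_v,\qquad I(Z_v;U_v|X_{p(v)})=R_v.$$

*Algorithm:* Each sensor $v$ performs three steps.

- *Decoding:* It recovers each child's codeword $U_c$ from its bin index, using $X_v$ as side information.
- *Aggregation:* It forms $Z_v$ with the linear maps in (6).
- *Recompression:* It quantizes $Z_v$ to a codeword $U_v$ and sends the bin index of that codeword.

The sink decodes in the same way and outputs $\sum_{c\in\mathcal C_0}W_c$. This is the recompress scheme of [2], applied at every hop.

**Theorem IV.1.** *If all rates are positive, then $D^*(\mathbf R)\le D(\mathbf R)$.*

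*Proof:* See Appendix C. ∎

## V. Performance Analysis

**Theorem V.1.** *Let $D_0$ be as in Theorem III.1.*

1. *Under (5), $D^*(\mathbf R)=D(\mathbf R)$.*
2. *For $0<D<D_0$, the rate region is exactly $\{\mathbf R:D(\mathbf R)\le D\}$.*
3. *Suppose that sensor $v$ spends energy $\alpha_v>0$ per nat. For $0<D<D_0$, the least energy per sample needed for distortion $D$ is $\min\{\sum_v\alpha_vR_v:D(\mathbf R)\le D\}$. At a minimizer, $\pi_vd_v/\alpha_v$ is the same for all $v$.*

*Proof:* For small $D_0$, condition (5) forces all rates to be positive (see Appendix A). Part 1 then follows from Theorems III.1 and IV.1.

For part 2, note that $D(\mathbf R)\le D_0$ implies (5). This settles the case $D(\mathbf R)\le D_0$. If $D(\mathbf R)>D_0$, increase all rates until $D(\mathbf R')=D_0$. Then $D^*(\mathbf R)\ge D^*(\mathbf R')=D_0>D$.

Part 3 follows from part 2 and the identity $\partial D(\mathbf R)/\partial R_v=-2\pi_vd_v$. ∎

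**Remark V.2.** Consider the cascade of [2], in which $X$ is observed at the first node and $Y$ at the relay. Let $\rho\in(-1,1)$ be their correlation coefficient, and let $P_X$ and $P_{X+Y}$ be the variances of $X$ and $X+Y$. Formula (4) becomes

$$D(R_1,R_2)=P_{X+Y}e^{-2R_2}+(1-\rho^2)P_Xe^{-2R_1}\big(1-e^{-2R_2}\big).$$

For $D<D_0$, the minimum sum rate is therefore

$$\frac12\log\frac{(1-\rho^2)P_XP_{X+Y}}{D^2}+\log\Big(1+\sqrt{1-D/P_{X+Y}}\Big).$$

This is the upper bound of [2], and its first term is the cut-set bound. The extra term, which approaches one bit, cannot be removed by any code.

**Remark V.3.** Condition (5) constrains only the distortion added along each path. In a network with many branches, part 1 thus applies even when the total distortion is far above $D_0$.

## VI. Extension: an explicit threshold for independent sources

We have not optimized the constant $D_0$. For independent sources no surrogate is needed, and the threshold is explicit. Call a sensor a *relay* if it has children, and let $\sigma_*^2$ be the smallest variance of a relay.

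**Theorem VI.1.** *Suppose that $\beta_v=0$ and $R_v>0$ for all $v$, and that every relay $v$ satisfies*

$$2\sum_{u\in\mathcal P_v}d_u+\sum_{c\in\mathcal C_v}d_c\le\sigma_*^2. \tag{7}$$

*Then $D^*(\mathbf R)=D(\mathbf R)$. In particular, (7) holds whenever $D(\mathbf R)\le\sigma_*^2/2$.*

*Proof:* See Appendix D. ∎

**Remark VI.2.** Some threshold is necessary, because forwarding can beat recompression [2]. Take a leaf $1$ and a relay $2$ with $\sigma_2^2<D<\sigma_1^2$, and choose $d\in(\sigma_2^2,D)$ with $D-d\le\sigma_2^2$. Forwarding the leaf's message and describing $X_2$ separately achieves distortion $D$ at the rates

$$R_1=\tfrac12\log(\sigma_1^2/d),\qquad R_2=R_1+\tfrac12\log\big(\sigma_2^2/(D-d)\big).$$

At these rates $D(\mathbf R)>D$, because $d(\sigma_1^2-d+\sigma_2^2)-\sigma_1^2\sigma_2^2=(\sigma_1^2-d)(d-\sigma_2^2)>0$. Thus $\sigma_*^2/2$ cannot be replaced in general by anything larger than $\sigma_*^2$.

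## VII. Conclusions

At low distortion, decoding, adding and recompressing at every hop is exactly optimal for aggregating a Gauss–Markov field over a tree. Formula (4) therefore gives an energy management policy a benchmark that does not depend on the coding architecture.

The result does not cover high distortion, feedback toward the leaves, or fields that are not Markov on the communication tree. Nor does it cover the separate reconstruction of every source considered in [1].

## Appendix A: Proof of Theorem III.1

Throughout, $C$ denotes constants that depend only on $(b,\sigma_{\min},\sigma_{\max},\beta_{\max})$, and $D_0$ is small in terms of the same parameters. Following a path from $v$ to a leaf in (3) gives $s_v\ge\sigma_{\min}^2-D_0$. We may therefore assume

$$s_v\ge\sigma_{\min}^2/2,\qquad \varepsilon_v\le1/16,\qquad \pi_v\ge1/2.$$

We write $\mathsf N(a,t)$ for the Gaussian law on $\mathbb R^n$ with mean $a$ and covariance $tI$. The symbol $\mathrm{KL}$ denotes relative entropy divided by $n$ and averaged over any conditioning variables. For a law $P$ with mean $\bar a$,

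$$\mathrm{KL}(P\|\mathsf N(a,t))=\mathrm{KL}(P\|\mathsf N(\bar a,t))+\frac{\|a-\bar a\|^2}{2t}, \tag{8}$$

and consequently

$$\mathrm{KL}(P\|\mathsf N(a',t))\le2\,\mathrm{KL}(P\|\mathsf N(a,t))+\frac{\|a-a'\|^2}{t}. \tag{9}$$

Talagrand's inequality [10] states that $V\sim P$ and $G\sim\mathsf N(a,t)$ can be coupled so that

$$\|V-G\|^2\le2t\,\mathrm{KL}(P\|\mathsf N(a,t)). \tag{10}$$

Fix a code and denote its law by $P$. When a single node $v$ is under discussion, we drop its index and write $p=p(v)$.

**1) Distortion accumulation.** For the given code, define

$$W_v=\mathbb E[S_v|M_v,X_p],\qquad Z_v=X_v+\sum_{c\in\mathcal C_v}W_c,\qquad \delta_v=\|Z_v-W_v\|^2.$$

Given $X_v$, the subtrees of the children of $v$ are independent of each other and of the rest of the network. Hence $Z_v=\mathbb E[S_v|X_v,(M_c)_c,X_p]$ and $W_v=\mathbb E[Z_v|M_v,X_p]$. Orthogonality and induction give $\|S_v-W_v\|^2=\sum_{j\in\mathcal T_v}\delta_j$. With $x_v=\delta_v-d_v$, it follows that

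$$\|S-\hat S\|^2\ge D(\mathbf R)+\sum_vx_v,\qquad \|Z_v-A\beta X_p\|^2=s_v-\sum_{j\in\mathcal T_v\setminus\{v\}}x_j. \tag{11}$$

It remains to show that $\sum_vx_v\ge0$.

**2) Two points on each edge.** In both the code and the reference system, write $N_v=N^1+N^2+N^3$, with i.i.d. Gaussian terms of variance $\nu=\sigma_v^2/3$. Set

$$Y=\beta X_p+N^1,\qquad Y'=Y+N^2.$$

Then $X_p-Y-Y'-X_v$ is a Markov chain. Note that $3A^2\nu\le s$. Define

$$\lambda=\frac{A\nu}{s},\quad \nu'=\nu-\lambda^2(s-d),\quad \gamma=\frac{A\nu}{s-A^2\nu},\quad \theta=\frac{Ad}{s},\quad \ell=1+\theta\gamma,\quad h=\theta(1+\gamma A).$$

These constants satisfy

$$\nu'\ge\tfrac23\nu,\qquad 0\le\lambda A\le\tfrac13,\qquad 1\le\ell\le1+\tfrac\varepsilon2,\qquad \theta^2\nu\le\tfrac13\varepsilon d. \tag{12}$$

Gaussian conditioning in the reference system gives

$$\begin{aligned}
Q_{Y|W,X_p}&=\mathsf N\big(\beta X_p+\lambda(W-A\beta X_p),\,\nu'\big),\\
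Q_{Z|W,X_p,Y}&=\mathsf N(L,\,d'),\\
Q_{Y'|W,X_p,Y,Z}&=\mathsf N\big(Y+\gamma(Z-AY),\,\nu''\big).
\end{aligned} \tag{13}$$

Here $0<d'\le d$, $0<\nu''\le\nu$, and $L=W+(\lambda d/\nu')\Phi$ with $\Phi=N^1-\lambda(W-A\beta X_p)$.

We will need the algebraic identity

$$\ell L-hY+\theta\beta X_p=W. \tag{14}$$

Indeed, the two sides differ by $(\ell\lambda d/\nu'-h)\Phi$. This vanishes because $\lambda d=\theta\nu$ and $\nu'=\nu\ell/(1+\gamma A)$.

**3) The surrogate.** For the code, let

$$W^+=\mathbb E[S_v|M,Y],\qquad F=\mathbb E[N^2|M,Y],\qquad \zeta=F-\gamma(W^+-AY),$$

$$g(M,Y)=W^++\theta(F-Y)=\ell W^+-hY+\theta\zeta,\qquad r=g(M,Y)+\theta\beta X_p-W.$$

By the Markov property, adding $X_p$ to the conditioning does not change $W^+$ or $F$. Also, $N^1$ and $N^2$ are exchangeable given the sources. Since $r=W^+-W+\theta(F-N^1)$, we obtain $\mathbb E[r|M,X_p]=0$. By (14),

$$r=\ell(W^+-L)+\theta\zeta. \tag{15}$$

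Draw $\tilde Y$ from $P_{Y|M,X_p}$, conditionally independently of everything else. Let $\tilde r$ be $r$ with $\tilde Y$ in place of $Y$. Draw an independent Bernoulli variable $B$ with mean $16\varepsilon$, and put

$$\bar r=r+\tfrac12B(\tilde r-r).$$

Given $(M,X_p)$, the variables $r$ and $\tilde r$ are i.i.d. and centered. Hence

$$\|\bar r\|^2=(1-8\varepsilon)\|r\|^2. \tag{16}$$

The small gain in (16) is what will absorb the factor $\ell>1$ in (15).

The surrogate for $Z_v$ is

$$\bar Z_v=Z_v+\sum_{c\in\mathcal C_v}\bar r_c.$$

Given $(X_v,(M_c)_c,X_p,Y_v,Y_v')$, the variables $\bar r_c$ are independent and centered. Thus $\mathbb E[\bar Z_v|M_v,Y_v]=W_v^+$. Moreover, replacing $Z_v$ by $\bar Z_v$ adds exactly $\varrho_v=\sum_c\|\bar r_c\|^2$ to each of $\|Z_v-W_v\|^2$ and $\|Z_v-A\beta X_p\|^2$.

**4) The rate constraint.** Define

$$K_v=\mathrm{KL}\big(P_{\bar Z,Y,Y'|X_p}\,\big\|\,Q_{Z,Y,Y'|X_p}\big),\qquad \Delta_v=\mathrm{KL}\big(P_{\bar Z,Y,Y'|M,X_p}\,\big\|\,Q_{Z,Y,Y'|W,X_p}\big),$$

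where the last conditional law is evaluated at the code's $W_v$.

Under $Q$, the pair $(Y,Y')$ is independent of $W$ given $(Z,X_p)$. The ratio of the two reference densities is therefore the ratio of the densities of $\mathsf N(W,d)$ and $\mathsf N(A\beta X_p,s)$. Whenever $K_v$ is finite, this gives

$$R_v\ge\tfrac1nI(\bar Z,Y,Y';M|X_p)=\Delta_v-K_v+\tfrac12\log\frac sd-\frac{\|\bar Z-W\|^2}{2d}+\frac{\|\bar Z-A\beta X_p\|^2}{2s}.$$

Using $R_v=\frac12\log(s/d)$ and (11), we obtain

$$x_v+\varepsilon_v\sum_{j\in\mathcal T_v\setminus\{v\}}x_j+(1-\varepsilon_v)\varrho_v\ge2d_v(\Delta_v-K_v). \tag{17}$$

Multiply (17) by $\pi_v$ and sum over $v$. Since $\pi_c=\pi_v(1-\varepsilon_v)$ for $c\in\mathcal C_v$, each $x_j$ receives total weight one. Therefore

$$\sum_vx_v\ge\sum_v\pi_v\big(2d_v\Delta_v-\|\bar r_v\|^2\big)-2\sum_vd_vK_v. \tag{18}$$

**5) The cost of the surrogate.** Apply the chain rule to $\Delta_v$ in the order $Y,\bar Z,Y'$, using (13) and (8). This yields

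$$\Delta_v=\Delta^Y+\Big(\frac{m}{2d'}+\Delta^Z\Big)+\Delta^{Y'}.$$

Here $\Delta^Y$ and $\Delta^{Y'}$ are the first and third terms of the chain rule, and

$$m=\|W^+-L\|^2,\qquad \Delta^Z=\mathrm{KL}\big(P_{\bar Z|M,Y}\|\mathsf N(W^+,d')\big).$$

By (8) and Jensen's inequality, $\|\zeta\|^2\le2\nu\Delta^{Y'}$. Combining this with (15) and (12), we get

$$\|r\|^2\le(1+2\varepsilon)\ell^2m+\Big(1+\frac1{2\varepsilon}\Big)\theta^2\|\zeta\|^2\le(1+4\varepsilon)m+d\Delta^{Y'}. \tag{19}$$

Set

$$\Gamma_v=d\big(\Delta^Y+\Delta^Z+\Delta^{Y'}\big)+\varepsilon m\ge0.$$

Since $d'\le d$ and $(1-8\varepsilon)(1+4\varepsilon)\le1-4\varepsilon$, relations (16) and (19) imply

$$2d_v\Delta_v-\|\bar r_v\|^2\ge\Gamma_v. \tag{20}$$

**6) Conclusion.** The following lemma is proved in Appendix B.

**Lemma A.1.** *For every sensor $v$, we have $K_v\le\sum_{c\in\mathcal C_v}(K_c+C\Gamma_c)$.*

Together with (17), the lemma shows, by induction from the leaves, that all $K_v$ and $\Delta_v$ are finite. Iterating it gives $K_v\le C\sum_{j\in\mathcal T_v\setminus\{v\}}\Gamma_j$. By (5), it follows that $\sum_vd_vK_v\le CD_0\sum_j\Gamma_j$. Substituting this bound and (20) into (18), we find

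$$\sum_vx_v\ge\Big(\frac12-2CD_0\Big)\sum_v\Gamma_v\ge0$$

for $D_0\le1/(4C)$. ∎

## Appendix B: Proof of Lemma A.1

If $v$ is a leaf, then $\bar Z_v=X_v$ and $K_v=0$. Otherwise, let $\Gamma=\sum_c\Gamma_c$, with all sums running over $\mathcal C_v$.

The triple $(X_p,Y_v,Y_v')$ has the same law under $P$ and $Q$. By the Markov property,

$$K_v=\mathrm{KL}\big(P_{\bar Z_v|Y_v'}\|Q_{Z_v|Y_v'}\big).$$

Put $\mathcal A=\big(Y_v',(M_c,Y_c,B_c)_c\big)$ and $\tilde{\mathbf Y}=(\tilde Y_c:B_c=1)$. The definition of the surrogate gives

$$\bar Z_v=kX_v+\sum_c(\ell_cW_c^+-h_cY_c)+J, \tag{21}$$

where

$$k=1+\sum_c\theta_c\beta_c,\qquad J=\sum_c\Big[\theta_c\zeta_c+\tfrac12B_c\big(g_c(M_c,\tilde Y_c)-g_c(M_c,Y_c)\big)\Big].$$

For small $D_0$, we have $k\in[1/2,2]$. The vector $J$ is a function of $(\mathcal A,\tilde{\mathbf Y})$. By (12) and (19),

$$\|J\|^2\le C\sum_c\big(d_c\Delta_c^{Y'}+\varepsilon_c\|r_c\|^2\big)\le C\Gamma.$$

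**1) Extracting Gaussian noise from $X_v$.** Given $Y_c$, the message $M_c$ carries no information about $X_v$. Hence $P_{X_v|\mathcal A}=\mathsf N(\mu,\omega)$, where $\mu$ is linear in $(Y_v',(Y_c)_c)$ and

$$\frac1\omega=\frac1{\nu_v}+\sum_c\frac{\beta_c^2}{\nu_c}.$$

Define a *nominal* law for $(X_v,\tilde{\mathbf Y})$ given $\mathcal A$ as follows. Keep the law of $X_v$. Then draw the components of $\tilde{\mathbf Y}$ independently from the first kernel in (13), with $W_c$ replaced by

$$W_c+r_c=g_c(M_c,Y_c)+\theta_c\beta_cX_v.$$

By (9) and (19), the relative entropy of the true law with respect to the nominal law is at most

$$\eta=\sum_c16\varepsilon_c\Big(2\Delta_c^Y+\frac{\lambda_c^2}{\nu_c'}\|r_c\|^2\Big)\le C\Gamma.$$

Given $\mathcal A$, the nominal law is jointly Gaussian. The mean of $\tilde Y_c$ is affine in $X_v$, with slope $\beta_c\big(1-\lambda_cA_c(1-\varepsilon_c)\big)$. This slope has modulus at most $|\beta_c|$, and $\nu_c'\ge2\nu_c/3$. The nominal variance of $X_v$ given $(\mathcal A,\tilde{\mathbf Y})$ is therefore at least $2\omega/5$.

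Let $\tau=\omega/3$. Under the nominal law we can thus write $X_v=X^\circ+G$, where $G\sim\mathsf N(0,\tau)$ is independent of $(\mathcal A,\tilde{\mathbf Y},X^\circ)$. In the true system, generate $X^\circ$ from $(\mathcal A,\tilde{\mathbf Y},X_v)$ by its nominal conditional law. This leaves the relative entropy unchanged, so the chain rule gives

$$\mathrm{KL}\big(P_{X^\circ|\mathcal A}\|\mathsf N(\mu,\omega-\tau)\big)\le\eta,\qquad \mathrm{KL}\big(P_{X_v|\mathcal A,X^\circ,\tilde{\mathbf Y}}\|\mathsf N(X^\circ,\tau)\big)\le\eta. \tag{22}$$

**2) A nearly Gaussian comparison variable.** For small $D_0$, the number $\chi=k^2(\omega-\tau)-\sum_c\ell_c^2d_c'$ is positive. With an independent $G'\sim\mathsf N(0,\chi)$, define

$$\Xi=k\mu+\sum_c(\ell_c\bar Z_c-h_cY_c)+G'.$$

Define $\Xi$ in the reference system by the same formula, with $Z_c$ in place of $\bar Z_c$. Given $X_v$, the pairs $(\bar Z_c,Y_c)$ are independent of each other and of $Y_v'$. Data processing therefore gives

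$$\mathrm{KL}\big(P_{\Xi|Y_v'}\|Q_{\Xi|Y_v'}\big)\le\sum_cK_c. \tag{23}$$

In the reference system, (14) gives $Z_v=kX_v+\sum_c(\ell_cL_c-h_cY_c)$, where $L_c=\mathbb E[Z_c|U_c,Y_c]$. Condition on $(Y_v',(U_c,Y_c)_c)$. Then $Z_v$ and $\Xi$ are Gaussian with the same mean, and their variances are $k^2\omega$ and $k^2(\omega-\tau)$. Consequently,

$$Q_{Z_v|Y_v'}=Q_{\Xi|Y_v'}*\mathsf N(0,k^2\tau). \tag{24}$$

**3) Coupling.** In the true system, let

$$H=\Xi-k\mu-\sum_c(\ell_cW_c^+-h_cY_c)=\sum_c\ell_c(\bar Z_c-W_c^+)+G'.$$

Given $\mathcal A$, the vectors $\bar Z_c-W_c^+$ are independent and centered, and $\bar Z_c$ has law $P_{\bar Z_c|M_c,Y_c}$. Apply (10) to each of them. This couples $H$, given $\mathcal A$, to a vector with law $\mathsf N(0,k^2(\omega-\tau))$, at a mean squared distance of at most $2\sum_c\ell_c^2d_c'\Delta_c^Z$.

By (10) and (22), the vector $k(X^\circ-\mu)$ can be coupled to the same Gaussian law at a mean squared distance of at most $2k^2\omega\eta$.

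Gluing the two couplings, we redraw $\Xi$ so that its conditional law given $\mathcal A$ is unchanged and

$$\|k(X^\circ-\mu)-H\|^2\le C\Gamma.$$

We take the redrawn $\Xi$ to be conditionally independent of $(\tilde{\mathbf Y},X_v)$ given $(\mathcal A,X^\circ)$. Inequality (23) still holds, because $Y_v'$ is part of $\mathcal A$.

By (21),

$$\bar Z_v=\Xi+k(X_v-X^\circ)+\big[k(X^\circ-\mu)-H+J\big].$$

The bracket is a function of $(\mathcal A,X^\circ,\tilde{\mathbf Y},\Xi)$ and has squared norm at most $C\Gamma$. The second bound in (22) and inequality (9) now give

$$\mathrm{KL}\big(P_{\bar Z_v|\mathcal A,X^\circ,\tilde{\mathbf Y},\Xi}\,\big\|\,\mathsf N(\Xi,k^2\tau)\big)\le2\eta+\frac{C\Gamma}{k^2\tau}\le C\Gamma.$$

By convexity, the same bound holds when we condition only on $(Y_v',\Xi)$. Finally, (24), data processing and the chain rule yield

$$K_v\le\mathrm{KL}\big(P_{\Xi|Y_v'}\|Q_{\Xi|Y_v'}\big)+\mathrm{KL}\big(P_{\bar Z_v|Y_v',\Xi}\|\mathsf N(\Xi,k^2\tau)\big)\le\sum_cK_c+C\Gamma.\qquad∎$$

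## Appendix C: Proof of Theorem IV.1

The argument is standard quantization and binning. We use spherical codebooks so that only empirical second moments matter. All information quantities refer to the reference system.

Fix $\epsilon>0$. For each $v$, draw $e^{n(I(Z_v;U_v)+\epsilon)}$ codewords independently and uniformly on the sphere of radius $\sqrt{n\,\mathrm{Var}\,U_v}$. Assign them at random to $e^{n(R_v+3\epsilon)}$ bins.

Node $v$ selects the first codeword whose empirical correlation with its vector $Z_v$ is within a small tolerance of the reference value. Its parent looks in the announced bin for a unique codeword whose empirical correlation with $X_{p(v)}$ is close to the reference value. If either search fails, a fixed codeword is used.

For $0\le\rho<1$, the fraction of the sphere having correlation at least $\rho$ with a given vector is $\exp(\frac n2\log(1-\rho^2)+o(n))$. Hence the selection succeeds with probability tending to one.

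Given the sources and the codewords selected at earlier nodes, the component of the new codeword orthogonal to $Z_v$ has a uniform direction. It is thus asymptotically orthogonal to all those vectors. By induction from the leaves, all empirical second moments are close to those of (6) with probability tending to one. In particular, the selected codeword passes the parent's test.

Conditioning on the selection changes the density of any other codeword by a factor of at most $1+o(1)$. Such a codeword passes the test with probability at most $e^{-n(I(U_v;X_{p(v)})-\epsilon)}$ when the tolerances are small. Since $I(Z_v;U_v)-R_v=I(U_v;X_{p(v)})$, the union bound gives a decoding error probability of order $e^{-n\epsilon}$.

The sink's output is a fixed linear combination of $X_0$ and points on spheres, so the normalized squared error is uniformly integrable. Its mean therefore approaches the distortion of the reference system as $n$ grows and the tolerances shrink. That distortion is $\sum_vd_v$, by the orthogonality argument leading to (11). Choose a good realization of the codebooks, and use the continuity of (4) as $\epsilon\to0$. ∎

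## Appendix D: Proof of Theorem VI.1

Define $W_v$, $Z_v$ and $x_v$ as in Appendix A. Now set

$$K_v=\mathrm{KL}\big(P_{Z_v}\|\mathsf N(0,s_v)\big),\qquad \Delta_v=\mathrm{KL}\big(P_{Z_v|M_v}\|\mathsf N(W_v,d_v)\big).$$

The bound $nR_v\ge I(Z_v;M_v)$ gives (17) with $\varrho_v=0$. Hence

$$\sum_vx_v\ge2\sum_v\pi_vd_v(\Delta_v-K_v). \tag{25}$$

For a leaf, $K_v=0$. For a relay, let $\omega_v=\sigma_v^2-\sum_cd_c$, which is positive by (7).

Given $M_c$, use (10) to couple $Z_c-W_c$ with $G_c\sim\mathsf N(0,d_c)$, independently for the different children. The differences are independent and centered, so

$$\Big\|\sum_c(W_c+G_c-Z_c)\Big\|^2\le2\sum_cd_c\Delta_c.$$

Each $G_c$ is independent of $M_c$. Thus $Z_v$ has the law of $\sum_c(W_c+G_c)$ plus independent $\mathsf N(0,\omega_v)$ noise.

Put $\Xi=\sum_cZ_c$. Its relative entropy with respect to $\mathsf N(0,\sum_cs_c)$ is at most $\sum_cK_c$. Since $s_v=\sum_cs_c+\omega_v$, the chain rule and convexity give, as at the end of Appendix B,

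$$K_v\le\sum_c\Big(K_c+\frac{d_c\Delta_c}{\omega_v}\Big).$$

Iterate this bound and substitute it into (25). Consider a child $j$ of a relay $v$, and let $a=\sum_{u\in\mathcal P_v}d_u$ and $a'=\sum_{c\in\mathcal C_v}d_c$. The coefficient of $2d_j\Delta_j$ is at least $\pi_j-a/\omega_v$.

Every relay $u$ has $s_u\ge\sigma_*^2$, so $\pi_j\ge1-a/\sigma_*^2$. By (7),

$$\pi_j\omega_v\ge(1-a/\sigma_*^2)(\sigma_*^2-a')\ge\sigma_*^2-a-a'\ge a.$$

All coefficients are therefore nonnegative, and $\sum_vx_v\ge0$. Theorem IV.1 gives the matching upper bound. ∎
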